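\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Qu}{\breve{\QQ}_p}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\crys}{\mathrm{crys}}
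\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Dc}{\mathbb{D}_{\crys}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\FIsoc}{F\text{-}\mathrm{Isoc}}
\newcommand{\git}{/\!\!/}
\newcommand{\tG}{\widetilde{G}}

\title[Compatibility via the congruence relation]{Compatibility of $F$-isocrystals on Shimura varieties via the congruence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of Huryn--Kedlaya--Klevdal--Patrikis that the canonical $\ell$-adic local systems and $F$-isocrystals on a Shimura variety of higher rank are compatible at almost all primes. The construction of a companion, and its identification by superrigidity, are replaced by an Eichler--Shimura congruence relation, which we obtain by counting special points. The argument does not presuppose independence of $\ell$, and it works directly with $G$ rather than with its adjoint quotient.
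\end{abstract}
\maketitle

\section{Introduction}

In Deligne's picture \cite{De79}, the Shimura variety of a datum $(G,X)$ should carry a family of motives with $G$-structure. Outside abelian type no such family is known, but its would-be realizations can be constructed: an $\ell$-adic local system for each $\ell$, and an $F$-isocrystal on almost every special fiber. The picture predicts that these have the same Frobenius conjugacy classes, and that the classes are rational.

For abelian type this is due to Kisin \cite{Kis}. When the simple factors of $G^\ad$ have real rank at least $2$, Klevdal and Patrikis \cite{KP} proved it in $G^\ad$ for $\ell\neq p$. Huryn, Kedlaya, Klevdal and Patrikis \cite{HKKP} added the $F$-isocrystal, and Patrikis \cite{Pat} used both results to pass from $G^\ad$ to $G$. These proofs go through companions, and hence through the Langlands correspondence for function fields. Here we show instead that, on a dense open subset of the special fiber, Frobenius is the reduction of a Hecke correspondence. Compatibility follows because a Hecke correspondence acts at a fixed point through an element of $G(\QQ)$.

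To state the result, assume that $Z_G(\QQ)$ is discrete in $Z_G(\A_f)$ and that each $\QQ$-simple factor of $G^\ad$ has real rank $\geq2$. Let $S$ be a geometrically connected component of the Shimura variety at a neat level, defined over a number field $E$, and let $\rho_\ell\colon\pi_1(S)\to G(\QQ_\ell)$ be the canonical local systems. The following is a short form of Theorems \ref{thm:isoc} and \ref{thm:main}.

\begin{thm}\label{thm:intro}
There are an integer $N$ and a smooth model $\ms S$ of $S$ over $\mc O_E[1/N]$ such that every $\rho_\ell$ extends to $\ms S[1/\ell]$ and the following holds. For each place $v\nmid N$, of residue characteristic $p$, the fiber $\ms S_v$ carries an overconvergent $G$-$F$-isocrystal $\mc E_v^\dagger$ associated with $\rho_p$ by the crystalline comparison. If $\xi$ is a representation of $G$, $x\in\ms S_v$ is a closed point and $\ell\neq p$, then $\xi(\rho_\ell(\Frob_x))$ and the linearized Frobenius of $x^*\mc E_v^\dagger(\xi)$ have the same characteristic polynomial, and it lies in $\QQ[T]$.
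\end{thm}

\begin{rmk}
Restricting to representations of $G^\ad$ gives \cite[Theorem 1.1]{HKKP}. Theorems \ref{thm:isoc} and \ref{thm:main} also contain the finer statements of \cite[\S4]{HKKP}: the logarithmic extension, the adjoint monodromy, and the conjugacy with the companion. The statement for $G$ is the theorem of \cite{Pat}. Thus it is the proof that is new.
\end{rmk}

\begin{rmk}\label{rmk:inputs}
We take from the literature the results that define the objects being compared. They are the de Rham comparison of Diao--Lan--Liu--Zhu \cite{DLLZ}, and the integral models and crystallinity theorem of Pila--Shankar--Tsimerman and Esnault--Groechenig \cite{PST,EG}; see Theorems \ref{thm:DLLZ} and \ref{thm:PST}. These predate \cite{HKKP}, which starts from them too, and they make no comparison between Frobenius classes. Their proofs use rigidity theorems for lattices and local systems, and we do not claim to simplify them. No result of \cite{HKKP}, \cite{KP} or \cite{Pat} is used.
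\end{rmk}

Specializing at points over number fields gives the following.

\begin{cor}
Let $E_1/E$ be finite and $y\in\ms S(\mc O_{E_1}[1/N_y])$, where $N\mid N_y$. Let $v\nmid N_y$ be a place of $E_1$ above $p$ and $\xi$ a representation of $G$. Then $\xi\circ\rho_{p,y}$ is crystalline at $v$. The characteristic polynomial of its linearized Frobenius is rational, and equals that of $\xi(\rho_{\ell,y}(\Frob_v))$ for all $\ell\neq p$.
\end{cor}

\begin{rmk}
The closest earlier approach is that of Kisin--Zhou \cite{KZ} in Hodge type. They lift ordinary points to special points, and reach the other points along curves by means of Lafforgue's theorem. For general Shimura varieties, Bakker--Shankar--Tsimerman \cite{BST} construct such lifts using \cite{KP}. Madapusi--Youcis \cite{MY} construct them from the theory of apertures, and deduce independence of $\ell$ at $\mu$-ordinary points. They need the $\rho_\ell$ to extend to the integral model, for which they cite \cite{KP} in the exceptional case. In their framework, Frobenius lifts on the $\mu$-ordinary locus are related to Hecke correspondences in \cite{Par,CS}. Our argument goes in the opposite direction, from special points to characteristic $p$. It needs neither the ordinary locus nor a Serre--Tate theory.
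\end{rmk}

\subsection{Strategy of proof and overview}
Let $d=\dim S$, let $\FF_q$ be the residue field of $v$, and let $F$ be the $q$-Frobenius of $\ms S_v$. We single out a $p$-power Hecke correspondence $H$ and a class of \emph{canonical} special points. At these points, the reciprocity law says that Frobenius is a branch of $H$. The proof then has three steps.
\begin{enumerate}
\item For infinitely many $m$, the canonical points have $\gg q^{md}$ distinct reductions in $\ms S_v(\FF_{q^m})$. The reductions are therefore Zariski dense, so the graph of $F$ lies in the reduction of $H$.
\item A general closed point of $\ms S_v$ is now an isolated periodic point of $H$ modulo $p$. By a dimension count it lifts to a periodic point in characteristic $0$. The lift gives one element of $G(\QQ)$ which represents Frobenius in every realization.
\item The functional equation of $L$-functions on curves extends the compatibility to the remaining points.
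\end{enumerate}
The tools are strong approximation, the mean ergodic theorem, Krull's principal ideal theorem, and the trace formula and duality on curves. They replace the following ingredients of \cite{HKKP}: crystalline companions in both directions and in all dimensions \cite{Abe,AE,KeC}, an extension of Drinfeld's theorem on pro-semisimple completions \cite{Dri}, the application of superrigidity to the companion, and the theorem of \cite{KP}.

Several of the ideas are classical. Deducing a congruence relation from reciprocity at special points is Shimura's method for curves \cite{Shi}, where density is much easier. Lifting points by means of a congruence relation goes back to Deuring, and was developed by Ihara \cite{Iha}. The count in (1) is modeled on Margulis's count of closed geodesics \cite{Mar}, and uses the method of Prasad--Rapinchuk \cite{PrR} for producing generic tori. Step (3) adapts Deligne's argument in \cite[Th\'eor\`eme 9.8]{De73}.

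Section \ref{s.background} collects standard facts, and Section \ref{s.open} carries out step (3). Section \ref{s.statement} states the theorems, and Section \ref{s.proof} proves them.

\section{Background on isocrystals and crystalline local systems}\label{s.background}

Let $q=p^f$, $k=\overline{\FF}_q$, $W=W(k)$ and $\Qu=W[1/p]$.

\subsection{Isocrystals}\label{ss.isoc}
Let $Y$ be a smooth $\FF_q$-variety. We write $F$ for its $q$-Frobenius endomorphism, and for the base change of this to $k$. A lisse $\ell$-adic sheaf or an $F$-isocrystal $\mc F$ on $Y$ comes with an isomorphism $\Phi\colon F^*\mc F\to\mc F$. For a sheaf, the stalk $\Phi_x\colon\mc F_{Fx}\to\mc F_x$ at $x\in Y(k)$ is transport by the geometric Frobenius of $\Gal(k/\FF_q)$. For an $F$-isocrystal, $\Phi$ is the $f$-th iterate of the Frobenius structure, and $\Phi_x$ is $\Qu$-linear. In both cases the \emph{Frobenius at} $x\in Y(\FF_{q^m})$ is the automorphism
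\begin{equation}\label{eq:frob}
\Phi_x\circ\Phi_{Fx}\circ\dots\circ\Phi_{F^{m-1}x}
\end{equation}
of $\mc F_x$. For a closed point we take $m=\deg x$, and let $P_x(\mc F,T)$ be $\det(1-T\cdot\Frob_x)$ for this automorphism. On a connected smooth variety, a morphism of lisse sheaves or of convergent isocrystals is determined by its fiber at one point.

Suppose that $Y=\bar Y\setminus D$, with $\bar Y$ smooth and proper and $D$ a strict normal crossings divisor. Let $\FIsoc(\bar Y,D)$ be the category of locally free convergent log-$F$-isocrystals with nilpotent residues. The restriction functors
\begin{equation}\label{eq:ff}
\FIsoc(\bar Y,D)\longrightarrow\FIsoc^\dagger(Y)\longrightarrow\FIsoc(Y)
\end{equation}
to overconvergent and to convergent $F$-isocrystals are fully faithful, by \cite[Theorem 6.4.5]{Ke07} and \cite[Theorem 1.1]{Ke04}. The essential image of the first consists of the objects with unipotent local monodromy, and is closed under subquotients \cite[Proposition 3.2.20]{Ke07}.

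For a reductive group $G$ over $\QQ_p$, a \emph{$G$-$F$-isocrystal} is an exact $\QQ_p$-linear tensor functor from $\Rep(G)$ to one of these categories. Its Frobenius at $x$ is an automorphism of a fiber functor, so it defines a geometric conjugacy class in $G$.

\subsection{Crystalline local systems}\label{ss.crys}
On the generic fiber of a smooth $p$-adic formal scheme over $W(\FF_q)$ or $W$, the crystalline $\QQ_p$-local systems are stable under sums, tensor products, duals and summands. The functor $\Dc$ to convergent $F$-isocrystals on the special fiber is a tensor functor, with underlying filtered connection $D_\dR$. It commutes with pullback. In particular, at an $\mc O_L$-point with $L/\Qu$ finite, it identifies Fontaine's $D_\crys$ of the stalk with the fiber of the isocrystal at the reduction. See \cite{Fal}, \cite[\S3]{TT} and \cite[\S2]{GR}.

We need one computation from Lubin--Tate theory \cite[Proposition B.4]{Con}. Let $\QQ_q=W(\FF_q)[1/p]$, and normalize its reciprocity map so that $\rec(p)$ is a geometric Frobenius. Let $r\colon\Res_{\QQ_q/\QQ_p}\mathbb G_m\to\mathrm{GL}(V)$ be an algebraic representation. Let $V_r$ be the Galois representation on $V$ in which $\rec(ap^j)$ acts by $r(a)$, for units $a$. Then $V_r$ is crystalline, and
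\begin{equation}\label{eq:LT}
\varphi^f=1\otimes r(p)^{-1}\quad\text{on } D_\crys(V_r)\subset B_\crys\otimes V .
\end{equation}

\section{Compatibility on a dense open subset}\label{s.open}

Let $Y=\bar Y\setminus D$ be as in \S\ref{ss.isoc}. Let $\ell\neq p$, and identify $\Qb_p$ with $\Qb_\ell$ by a field isomorphism.

\begin{prop}\label{prop:open}
Let $\mc E$ be an object of $\FIsoc(\bar Y,D)$ with coefficients in $\Qb_p$, and let $\mc L$ be a lisse $\Qb_\ell$-sheaf on $Y$. If $P_x(\mc E,T)=P_x(\mc L,T)$ for all closed points $x$ of a dense open subset $Y^\circ$, then the same holds for all closed points of $Y$.
\end{prop}

\begin{proof}
Let $x$ be a closed point. Cutting by suitable regular parameters of $\mc O_{Y,x}$ and shrinking, we find a smooth affine curve $C\subset Y$ through $x$ with $C\setminus\{x\}\subset Y^\circ$. After extending scalars to the residue field of $x$ and shrinking again, we may assume that $C$ is connected and $x\in C(\FF_q)$.

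Take $j$ large and prime to $p$. By Riemann--Roch there is $\phi\in\mc O(C)$ with $\phi(x)=0$ and with a pole of order exactly $j$ at each point at infinity. Twist $\mc E|_C$ and $\mc L|_C$ by the same nontrivial character of the Artin--Schreier cover $z^p-z=\phi$. This preserves the hypothesis and does not change the polynomials at $x$.

The twisted objects have no local cohomology at infinity. For the sheaf, this is because $j$ exceeds the breaks of $\mc L$. For the isocrystal, the local monodromy of $\mc E|_C$ is unipotent, so the twist is locally an iterated extension of copies of a nontrivial finite character of inertia, which has no cohomology. Hence $H^i_c\to H^i$ is bijective for each twisted object $\mc F$. The trace formula and Poincar\'e duality now give
\[
L(C,\mc F,T)\doteq L(C,\mc F^\vee,1/qT),
\]
where $\doteq$ is equality up to a factor $aT^n$. (In rigid cohomology, the trace formula is in \cite{EL}. Duality and the exact sequence relating $H^i_c$, $H^i$ and local cohomology are in \cite[\S\S9--10]{Cre}. See also \cite[\S2]{Ke06}.)

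Divide the two functional equations. Only the Euler factors at $x$ survive. Since $P_x(\mc F^\vee,1/qT)\doteq P_x(\mc F,qT)$, the function $R(T)=P_x(\mc E,T)/P_x(\mc L,T)$ satisfies $R(T)\doteq R(qT)$. Its divisor on $\mathbb G_m$ is thus finite and invariant under multiplication by $q$, so it is zero. As $R(0)=1$, we get $R=1$.
\end{proof}

\section{Statement of main theorem}\label{s.statement}

\subsection{Assumptions on the Shimura datum}
Let $(G,X)$ be a Shimura datum and $K=\prod_\ell K_\ell\subset G(\A_f)$ a neat compact open subgroup.

\begin{assumption}
The group $Z_G(\QQ)$ is discrete in $Z_G(\A_f)$, and the $\QQ$-simple factors of $G^\ad$ all have real rank at least $2$.
\end{assumption}

By the first condition, the Shimura variety $\Sh$ at infinite level has complex points $[h,g]\in G(\QQ)\backslash X\times G(\A_f)$. Moreover, $G(\QQ)$ acts freely on $X\times G(\A_f)/K$, and $\Sh\to\Sh_K$ is a $K$-torsor. The rank condition is needed only for Theorem \ref{thm:PST}(2).

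Let $S$ be a geometrically connected component of $\Sh_K$, over a finite extension $E\subset\CC$ of the reflex field, and let $d=\dim S$. After conjugating $K$, we may assume that $S(\CC)=\Gamma\backslash X^+$ is the image of $X^+\times\{1\}$, for a component $X^+$ of $X$. By Borel's density theorem, the Zariski closure of $\Gamma$ in $G$ contains $G^\der$.

\subsection{Canonical local systems and flat bundles}
For $(\xi,V)\in\Rep(G_{\QQ_\ell})$, let $\VV_\ell(\xi)$ be the local system $\Sh\times^KV$, restricted to $S$. Its points are classes $[\tilde y,u]$, with $[\tilde yg,u]=[\tilde y,g_\ell u]$ for $g\in K$. The tensor functor $\VV_\ell$ corresponds to $\rho_\ell\colon\pi_1(S)\to G(\QQ_\ell)$.

For $\xi\in\Rep(G)$, the representation $\xi|_\Gamma$ underlies a variation of Hodge structure. Its filtered flat bundle has a canonical model $\mc V(\xi)$ on $S$. For a place $v\mid p$ of $E$, the functor $\mc V$ extends $\QQ_p$-linearly to a functor $\mc V_{E_v}$ on $\Rep(G_{\QQ_p})$.

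\begin{thm}[{\cite[Theorem 5.3.1]{DLLZ}}]\label{thm:DLLZ}
On $S_{E_v}$ there is an isomorphism of tensor functors $D^{\mathrm{alg}}_\dR\circ\VV_p\cong\mc V_{E_v}$ that respects connections and filtrations.
\end{thm}

\subsection{Integral models}\label{ss.models}
Fix a faithful $\xi_0\in\Rep(G)$. Spreading out a toroidal compactification gives a model $\ms S=\bar{\ms S}\setminus\ms D$ over some $\mc O_E[1/N]$, with $\bar{\ms S}$ smooth and proper and $\ms D$ a relative strict normal crossings divisor. The fibers $\ms S_v$ are geometrically irreducible.

\begin{thm}[Pila--Shankar--Tsimerman, Esnault--Groechenig]\label{thm:PST}
After enlarging $N$, the following hold.
\begin{enumerate}
\item \textup{(\cite[\S8]{PST})} Every special point of $S$ extends to a $\overline{\ZZ}[1/N]$-point of $\ms S$.
\item \textup{(\cite[Theorems 7.1 and 2.9]{PST})} For $v\nmid N$ above $p$, the local system $\VV_p(\xi_0)$ is crystalline on the generic fiber of the $v$-adic completion of $\ms S$. Its $F$-isocrystal extends to an object of $\FIsoc(\bar{\ms S}_v,\ms D_v)$ whose connection on $S_{E_v}$ is $D_\dR^{\mathrm{alg}}(\VV_p(\xi_0))$.\footnote{This object comes from a logarithmic Fontaine--Laffaille module, up to Tate twist. As noted in \cite[\S5.1]{HKKP}, the module is constructed over an unramified extension of $E_v$, and \'etale descent applies.}
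\end{enumerate}
\end{thm}

We enlarge $N$ once more, so that:
\begin{enumerate}
\item[(a)] Each $p\nmid N$ is odd and unramified in $E$, and $K_p=G(\ZZ_p)$ for a reductive model of $G$ over $\ZZ_p$.
\item[(b)] $\mc V(\xi_0)$ extends to a flat bundle $\mc M$ on $\ms S$, filtered by subbundles, and the Kodaira--Spencer map $T_{\ms S}\to\bigoplus_i\mc{H}om(\Fil^i\mc M,\mc M/\Fil^i\mc M)$ is injective at every point.
\end{enumerate}
Condition (b) is obtained by spreading out, since the period map of $X^+$ is an immersion.

\subsection{Main theorem}
Let $v\nmid N$ be a place of $E$ above $p$.

\begin{thm}\label{thm:isoc}
There is a $G$-$F$-isocrystal $\mc E_v^{\log}\colon\Rep(G_{\QQ_p})\to\FIsoc(\bar{\ms S}_v,\ms D_v)$ whose overconvergent and convergent restrictions $\mc E_v^\dagger$ and $\mc E_v$ have the following properties.
\begin{enumerate}
\item Every $\VV_p(\xi)$ is crystalline, and $\mc E_v\cong\Dc\circ\VV_p$ as tensor functors.
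\item The filtered connection underlying $\mc E_v$ is the restriction of $\mc V_{E_v}$.
\item The monodromy group of $\mc E_v^\dagger$ over $\Qb_p$ surjects onto $G^\ad_{\Qb_p}$.
\end{enumerate}
\end{thm}

Write $G\git G$ for the variety of semisimple conjugacy classes of $G$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every $\ell$, the representation $\rho_\ell$ factors through $\pi_1(\ms S[1/\ell])$.
\item For every closed point $x\in\ms S_v$ there is a point $[\gamma_x]\in(G\git G)(\QQ)$ which is the class of the Frobenius of $\mc E_v^\dagger$ at $x$, and also the class of $\rho_\ell(\Frob_x)$ for all $\ell\neq p$.
\item Let $\ell\neq p$, and let $\rho'\colon\pi_1(\ms S_v)\to G^\ad(\Qb_\ell)$ be any companion of $\mc E_v^{\dagger,\ad}$, that is, a continuous homomorphism whose Frobenius classes are the images of the $[\gamma_x]$. Then $\rho'$ is $G^\ad(\Qb_\ell)$-conjugate to $\rho_\ell^\ad|_{\ms S_v}$.
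\end{enumerate}
\end{thm}

\section{Proof of the main theorem}\label{s.proof}

Fix $v\nmid N$ with residue field $\FF_q$, so that $E_v=\QQ_q\subset\Qu$. We abbreviate $\mc E_v$ to $\mc E$.

\subsection{Proof of Theorem \ref{thm:isoc}}
As in \cite{HKKP}, this is a Tannakian consequence of the quoted results. By \eqref{eq:ff}, we may view $\FIsoc(\bar{\ms S}_v,\ms D_v)$ as a full subcategory of $\FIsoc(\ms S_v)$. Consider those $\xi$ for which $\VV_p(\xi)$ is crystalline and $\Dc(\VV_p(\xi))$ lies in this subcategory. They include $\xi_0$, and they are stable under sums, tensor products, duals and summands. So they exhaust $\Rep(G_{\QQ_p})$. This defines $\mc E_v^{\log}$ and proves (1). Part (2) is then Theorem \ref{thm:DLLZ}.

For (3), let $J\subset G_{\Qb_p}$ be the monodromy group. Thus $\Rep(J)$ is the Tannakian category generated by $\mc E_v^\dagger(\xi_0)$, and all its objects have logarithmic extensions. Embed $E_v$ in $\Qb_p$ and identify $\Qb_p$ with $\CC$ over $E$. Rigid GAGA, followed by passage to complex horizontal sections, gives an exact tensor functor $\Rep(J)\to\Rep_\CC(\Gamma)$. By Theorems \ref{thm:PST}(2) and \ref{thm:DLLZ}, it sends $\xi_0|_J$ to $\xi_0|_\Gamma$. Hence $J$ contains a copy of the Zariski closure of $\Gamma$, and so a subgroup isomorphic to $G^\der$. The only such subgroup of $G$ is $G^\der$ itself. \qed

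\subsection{A Hecke correspondence and its canonical points}
Choose a maximal torus $A$ and a Borel subgroup containing it, both in $G$ over $\ZZ_p$. The Hodge cocharacters $\mu_h$, for $h\in X$, define a conjugacy class over $E$. Let $\mu\in X_*(A)$ be the dominant member of the resulting class over $\bar E_v$. It is defined over $E_v$. Put
\[
r=N_{E_v/\QQ_p}\circ\mu\colon\Res_{E_v/\QQ_p}\mathbb G_m\to A,\qquad
\nu=\sum_{\sigma\in\Gal(E_v/\QQ_p)}\sigma\mu,\qquad t=r(p)=\nu(p).
\]
We view $t$ in $G(\A_f)$, with $t_\ell=1$ for $\ell\neq p$. Each $\sigma\mu$ is dominant, and $\sum_{\alpha>0}\langle\alpha,\sigma\mu\rangle=d$. Therefore
\begin{equation}\label{eq:nu}
Z_G(\nu)\text{ centralizes }\mu,\qquad\text{and}\qquad\sum_{\alpha>0}\langle\alpha,\nu\rangle=fd .
\end{equation}
Also $\nu$, like $\mu$, is nontrivial on each $\QQ$-simple factor of $G^\ad$.

There are two maps $\Sh_{K\cap tKt^{-1}}\to\Sh_K$, given by $p_1[h,g]=[h,g]$ and $p_2[h,g]=[h,gt]$. Let $H=p_1^{-1}(S)\cap p_2^{-1}(S)$, a scheme over $E$. For every $\ell$, including $p$, we have an isomorphism of tensor functors on $H$,
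\[
\theta\colon p_1^*\VV_\ell\to p_2^*\VV_\ell,\qquad[\tilde y,u]\mapsto[\tilde yt,t_\ell^{-1}u].
\]
A \emph{cycle} is a family $(c_i)_{i\in\ZZ/m}$ of points of $H$ with $p_2(c_i)=p_1(c_{i+1})$. Its \emph{return map} is the automorphism $\theta_{c_{m-1}}\circ\dots\circ\theta_{c_0}$ of the stalk at $p_1(c_0)$. A cycle of complex points can be written as $c_i=[h,g_i]$ for $0\leq i<m$, with a common $h$ and with $g_{i+1}\in g_itK$ for $i<m-1$. Since the cycle closes up, there is a $\delta\in G(\QQ)$ with
\begin{equation}\label{eq:delta}
\delta\cdot(h,g_0K)=(h,g_{m-1}tK).
\end{equation}

\begin{lem}\label{lem:cycle}
For every $\ell$, the return map on $\VV_\ell$ is conjugate to $\delta^{-1}$.
\end{lem}

\begin{proof}
The pair $(h,gK)$ trivializes the stalk at $[h,g]$, by $[[h,g],u]\mapsto g_\ell u$. In these trivializations each $\theta_{c_i}$ is the identity. Replacing a pair by its translate under $\delta$ multiplies the trivialization by $\delta$.
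\end{proof}

The lemma also applies to cycles over a finite extension $L$ of $\Qu$, by way of an $E$-isomorphism $\bar L\cong\CC$. If the points $p_1(c_i)$ are integral, we can apply $D_\crys$ to the $\theta_{c_i}$. This gives a return map on $\mc E_x$, where $x$ is the reduction of $p_1(c_0)$. It preserves the Hodge filtration defined by $p_1(c_0)$. By the comparison isomorphism over $B_\dR$, it too is geometrically conjugate to $\delta^{-1}$.

\begin{defn}
A point $\tilde y\in\Sh(\bar E_v)$ lying over $S$ is \emph{canonical} if $\tilde y=\iota[h,g]$, where $h$ is special, $\iota\colon\Qb\to\bar E_v$ is an $E$-embedding, and $\iota(\mu_h)=g_p\mu g_p^{-1}$. Its images at finite level are also called canonical.
\end{defn}

For such a point $\iota(\mu_h)$ is defined over $E_v$. The reciprocity law that defines the canonical model \cite[\S12]{Mil} therefore reads
\begin{equation}\label{eq:rec}
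\rec(a)\,\tilde y=\tilde y\,r(a)\qquad(a\in E_v^\times).
\end{equation}
So the image of $\tilde y$ at any level containing $A(\ZZ_p)$ is $\Qu$-rational. By Theorem \ref{thm:PST}(1), its image in $S$ lies in $\ms S(W)$. Fix a geometric Frobenius $w\in\Gal(\bar E_v/E_v)$ lifting $\rec(p)$. Then $w\tilde y=\tilde yt$ is again canonical, and $\tilde y$ defines a point $c\in H(\Qu)$ with $p_2(c)=w\,p_1(c)$. If $p_2(c)$ reduces to $x$, then $p_1(c)$ reduces to $Fx$.

\begin{lem}\label{lem:CM}
At a canonical point $c$, the map $D_\crys(\theta_c)\colon\mc E_{Fx}\to\mc E_x$ equals $\Phi_x$.
\end{lem}

\begin{proof}
Identify the stalks of $\VV_p(\xi)$ at $p_1(c)$ and $p_2(c)$ with $V$, using $\tilde y$ and $w\tilde y=\tilde yt$ respectively. Then transport by $w$ is the identity of $V$, while $\theta_c=t^{-1}$. By \eqref{eq:rec}, inertia acts on both stalks as it does on $V_r$. So both crystalline fibers are $\Qu\otimes_{E_v}D_\crys(V_r)$. The map $\Phi_x$ is transport by $w$ followed by $\varphi^f$. As $w$ fixes $D_\crys(V_r)$, this is the linear extension of $\varphi^f|_{D_\crys(V_r)}$, which is $t^{-1}$ by \eqref{eq:LT}.
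\end{proof}

\subsection{Density of canonical points}

\begin{prop}\label{prop:dense}
The reductions of the canonical points are Zariski dense in $\ms S_k$.
\end{prop}

We produce canonical points as fixed points of rational elements. Let $\tG$ be the simply connected cover of $G^\der$; we omit the map $\tG\to G$ from the notation. For sufficiently divisible $e$, we can write $e\nu=\tilde\nu+\zeta$ over $\QQ_p$, with $\tilde\nu$ a cocharacter of $\tG$ and $\zeta$ central. By finiteness of class numbers, we may also assume that $\zeta(p)\in zK$ for some $z\in Z_G(\QQ)$. Put $b=\tilde\nu(p)$. Let $M\subset\tG$ be the centralizer of $\tilde\nu$, and let $U^\pm$ be the unipotent subgroups on which $\tilde\nu$ has positive and negative weights. Let $W_G$ be the Weyl group, and let $E'/E$ be a finite extension that splits $G$.

\begin{lem}\label{lem:count}
There are an open set $X_0\subset X^+$ that injects into $S(\CC)$, and an $\varepsilon>0$, with the following property. For infinitely many $n$, at least $\varepsilon q^{end}$ elements $\gamma\in\tG(\QQ)$ satisfy these conditions:
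\begin{enumerate}
\item $\gamma\in K_\ell$ for $\ell\neq p$, and $g_\gamma^{-1}\gamma g_\gamma\in b^nM(\ZZ_p)$ for some $g_\gamma\in\tG(\ZZ_p)$.
\item $\gamma$ is regular semisimple, and some $h_\gamma\in X_0$ factors through the torus $A_\gamma=Z_G(\gamma)^\circ$.
\item $\Gal(\Qb/E')$ acts on $X_*(A_\gamma)$ through the full Weyl group.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The condition at $p$.} Let $I_j=\ker(\tG(\ZZ_p)\to\tG(\ZZ/p^j))$, with Iwahori factorization $I_j=M_jU_j^+U_j^-$. For $n\geq1$, every element of $I_1b^nI_1$ is $I_1$-conjugate into $b^nM_1$. This is standard (compare \cite{Cas}), and we recall why. An element of $I_jb^nM_1I_j$ is $I_j$-conjugate to some $au^+u^-$, with $a\in b^nM_1$ and $u^\pm\in U_j^\pm$. Both $au^+a^{-1}$ and $a^{-1}u^-a$ lie in $I_{j+1}$, so the further conjugate $u^-au^+$ lies in $I_{j+1}aI_{j+1}$. Now iterate and pass to the limit.

\emph{The conditions away from $p$.} We define $s\in\tG(\A)$ as follows. Let $s_\infty$ be a regular element of a real maximal torus through which some $h_0\in X^+$ factors, and let $X_0$ be a small neighborhood of $h_0$. To the conjugacy classes of $W_G$, assign distinct primes $\ell\neq p$ that split completely in $E'$. The split group $\tG_{\QQ_\ell}$ has an unramified maximal torus on which Frobenius acts by the corresponding class. Let $s_\ell$ be a regular element of this torus that lies in $K_\ell$. Set all other components of $s$ equal to $1$.

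Over a local field, an element close to a regular element of a maximal torus is conjugate, by an element close to $1$, to a regular element of that torus. Also, a subgroup of $W_G$ that meets every conjugacy class is all of $W_G$. Hence there is a neighborhood $\Omega=\Omega^p\times I_1$ of $1$ in $\tG(\A)$ such that, for all $n\geq1$, every element of
\[
R_n=\tG(\QQ)\cap\Omega\,sb^n\,\Omega^{-1}
\]
satisfies (1)--(3). Shrinking its real component, we may assume that $\Omega$ injects into $\tG(\QQ)\backslash\tG(\A)$. Normalize Haar measure so that this quotient has volume $1$.

\emph{Counting.} Right translation by $b$ is ergodic on the quotient. Indeed, if $\psi\in L^2$ is fixed by $b$ and $u\in U^\pm(\QQ_p)$, then
\[
\|u\psi-\psi\|=\|b^jub^{-j}\psi-\psi\|\longrightarrow0\qquad(j\to\pm\infty),
\]
so $u$ fixes $\psi$ (Mautner's lemma). The groups $U^\pm(\QQ_p)$ generate $J(\QQ_p)$, where $J$ is the product of the $\QQ_p$-simple factors of $\tG$ on which $\tilde\nu$ is nontrivial \cite[\S7.2]{PlR}. Each $\QQ$-simple factor of $\tG$ contributes to $J$, so $\tG(\QQ)J(\QQ_p)$ is dense in $\tG(\A)$ by strong approximation \cite[Theorem 7.12]{PlR}. Since $J(\QQ_p)$ is normal in $\tG(\A)$, the function $\psi$ is left invariant under this dense subgroup, and so is constant.

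By the mean ergodic theorem, the Ces\`aro averages of
\[
\sum_{\gamma\in R_n}\vol(\Omega sb^n\cap\gamma\Omega)
\]
therefore tend to $\vol(\Omega)^2$. The $p$-component of $\Omega sb^n\cap\gamma\Omega$ lies in a single coset of $I_1\cap b^{-n}I_1b^n$. By \eqref{eq:nu}, this subgroup has index $q^{end}$ in $I_1$. So each term is at most $q^{-end}\vol(\Omega)$, and $|R_n|\geq\frac12\vol(\Omega)\,q^{end}$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Let $n$ be as in Lemma \ref{lem:count}, and put $m=en$. We show that canonical points have $\gg q^{md}$ distinct reductions in $\ms S_v(\FF_{q^m})$, with a constant independent of $n$. This suffices, because $\ms S_k$ is irreducible, and a proper closed subset contains only $O(q^{m(d-1)})$ such points.

\emph{Step 1: there are $\gg q^{md}$ canonical points fixed by $w^m$.} Fix an $E$-embedding $\iota_0\colon\Qb\to\bar E_v$. Let $\gamma$ be as in the lemma, and write $g=g_\gamma$ and $h=h_\gamma$. By (1) and \eqref{eq:nu}, $g\mu g^{-1}$ commutes with $\gamma$, so it is a cocharacter of $A_\gamma$. It is conjugate to $\iota_0(\mu_h)$ under $G$, hence under the Weyl group. By (3), the set of $\tau\in\Gal(\Qb/E')$ with $\iota_0\tau(\mu_h)=g\mu g^{-1}$ has measure at least $1/|W_G|$. By averaging, a single embedding $\iota=\iota_0\tau$ works for a proportion at least $1/|W_G|$ of the $\gamma$. We keep only these $\gamma$.

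For each of them, $\tilde y_\gamma=\iota[h,g]$ is canonical, with image $y_\gamma=\iota[h,1]\in\ms S(W)$. By (1), the element $\delta=z^n\gamma$ satisfies
\begin{equation}\label{eq:close}
\delta\cdot(h,gK)=(h,gt^mK).
\end{equation}
So $w^m$ fixes $y_\gamma$, and its reduction lies in $\ms S_v(\FF_{q^m})$. The point $y_\gamma$ determines $h\in X_0$, hence $g\mu g^{-1}=\iota(\mu_h)$, and hence the coset $gt^mK=gt^mg^{-1}K$. By \eqref{eq:close} and freeness, it determines $\delta$. Thus the fibers of $\gamma\mapsto y_\gamma$ have size at most $|\ker(\tG\to G)|$.

\emph{Step 2: distinct $W$-points with the same reduction $x$ define distinct filtrations on $\mc E(\xi_0)_x$.} Suppose that, in \'etale coordinates, $y$ and $y'$ differ by $p^j\partial$, where $j\geq1$ and $\partial\in W^d$ is nonzero modulo $p$. By Theorem \ref{thm:isoc}(2), the identification of $\mc M_{y'}[1/p]$ with $\mc M_y[1/p]$ through $\mc E(\xi_0)_x$ is given by the Taylor series of $\nabla$. Since $p>2$, the terms of degree at least $2$ vanish modulo $p^{j+1}$. So for a local section $u$ of $\Fil^i\mc M$,
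\[
u(y')\longmapsto u(y)+p^j(\nabla_\partial u)(y)\pmod{p^{j+1}}.
\]
By condition (b) of \S\ref{ss.models}, this lies outside $\Fil^i\mc M_y$ for suitable $i$ and $u$.

\emph{Step 3: at most $|W_G|$ of the points $y_\gamma$ have a given reduction $x$.} Suppose that $y_\gamma$ reduces to $x$. By \eqref{eq:close}, the canonical points $\tilde y_\gamma t^i$ with $0\leq i<m$ define a cycle in $H$. By Lemma \ref{lem:CM}, its return map on $\mc E_x$ is the Frobenius \eqref{eq:frob}, which depends only on $x$ and $m$. By Lemma \ref{lem:cycle} and the paragraph following it, this Frobenius is conjugate to $\delta^{-1}$, so it is regular semisimple, and it preserves the Hodge filtration of $y_\gamma$. These filtrations of the fiber functor $\mc E_x$ all have the same type, so they are points of one flag variety of $G$. A regular semisimple element has at most $|W_G|$ fixed points on a flag variety. Step 2 now gives the bound, and the proposition follows.
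\end{proof}

\subsection{The congruence relation}
We apply Proposition \ref{prop:dense} twice, through the following lemma.

\begin{lem}\label{lem:smooth}
Let $\ms Y\to\ms S_W$ be a morphism of finite type, with $\ms Y$ normal and flat of relative dimension $d$ over $W$. Let $\Sigma\subset\ms Y(W)$ be a set whose image contains all canonical points. Then $\ms Y$ has an open subscheme, smooth over $W$, whose special fiber is irreducible and contains a dense set of reductions of points of $\Sigma$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:dense}, the closure of the reductions of $\Sigma$ has an irreducible component $Z$ of dimension $d$. This is a component of $\ms Y_k$. Being normal and excellent, $\ms Y$ is regular near the generic point of $Z$. Shrink $\ms Y$ so that it is regular and its special fiber is supported on $Z$. If a $W$-point passes through $x\in\ms Y(k)$, then $p\notin\mathfrak m_x^2$, so $\ms Y$ is smooth over $W$ at $x$. The smooth locus therefore has the required properties.
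\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(1)}]
Let $\ell\neq p$, and let $K'\subset K$ be obtained by replacing $K_\ell$ with an open normal subgroup. By purity of the branch locus, and since $v$ is arbitrary, it suffices to show that the $K/K'$-torsor $\Sh_{K'}\to\Sh_K$ is unramified at the generic point of $\ms S_v$. We may check this over $W$.

Let $\ms Y$ be the normalization of $\ms S_W$ in the torsor. By \eqref{eq:rec}, every canonical point lifts to $\ms Y(W)$. By Lemma \ref{lem:smooth}, $p$ is a uniformizer at some generic point $\eta$ of $\ms Y_k$. An element of the inertia group at $\eta$ is then an automorphism of $\mc O_{\ms Y,\eta}$ of finite order that is congruent to $1$ modulo $p$. As $p>2$, it is trivial by Minkowski's argument: if $j\geq1$, $\beta\not\equiv0\pmod p$ and $a$ is prime, then $(1+p^j\beta)^a\equiv1+ap^j\beta\not\equiv1\pmod{ap^{j+1}}$. Since $K/K'$ permutes the generic points of $\ms Y_k$ transitively, all the inertia groups are trivial.
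\end{proof}

Canonical lifts and purity are used for a similar purpose in the ascent theorem of \cite{MY}.

\begin{prop}[Congruence relation]\label{prop:ES}
There is a smooth $W$-scheme $\ms H$, with generic fiber open in $H_{\Qu}$ and with irreducible special fiber, such that $p_1$ and $p_2$ extend to maps $\ms H\to\ms S_W$ and the following hold on $\ms H_k$.
\begin{enumerate}
\item $p_1=F\circ p_2$, and both maps are quasi-finite.
\item For all $\ell\neq p$, we have $\theta=p_2^*\Phi$ as maps $p_1^*\VV_\ell\to p_2^*\VV_\ell$.
\item $\Dc(\theta)=p_2^*\Phi$ as maps $p_1^*\mc E\to p_2^*\mc E$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $(p_1,p_2)\colon H\to S\times S$ is finite. Let $\ms Y$ be the normalization of $\ms S_W\times_W\ms S_W$ in $H_{\Qu}$. The canonical points of $H$ extend to $W$-points of $\ms Y$, because both their projections are integral. Let $\ms H\subset\ms Y$ be the open subscheme that Lemma \ref{lem:smooth} attaches to these points and to $p_1$. The identity $p_1=F\circ p_2$ holds at their reductions, hence on all of $\ms H_k$. Since $(p_1,p_2)$ is quasi-finite, (1) follows.

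In (2), the map $\theta$ extends over $\ms H$ because $\ms H$ is normal. Since $\ms H_k$ is connected, (2) and (3) can be checked at the reduction of one canonical point. There (3) is Lemma \ref{lem:CM}. Part (2) holds because $\theta[\tilde y,u]=[\tilde yt,u]=[w\tilde y,u]$ is transport by $w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2),(3)}
By Proposition \ref{prop:ES}(1), the map $p_1\colon\ms H_k\to\ms S_k$ is dominant. Choose a dense open subset $\ms S_v^\circ\subset\ms S_v$ whose $k$-points all lie in its image. Let $x\in\ms S_v^\circ(k)$ have degree $m$ over $\FF_q$. For $i\in\ZZ/m$, choose $\bar c_i\in\ms H(k)$ with $p_1(\bar c_i)=F^{-i}x$. Then $p_2(\bar c_i)=F^{-i-1}x$, so $(\bar c_i)$ is a point of the scheme of cycles
\[
\ms P=\{(c_i)\in\ms H^m: p_2(c_i)=p_1(c_{i+1})\text{ for all }i\in\ZZ/m\}.
\]
The special fiber of $\ms P$ is finite, because there each $p_1(c_i)$ is fixed by $F^m$, and $p_1$ is quasi-finite. On the other hand, $\ms P$ is locally cut out by $md$ equations in $\ms H^m$, which has dimension $md+1$ at $(\bar c_i)$. By Krull's theorem, the local ring of $\ms P$ at this point has dimension at least $1$. It is finite over $W$, since $W$ is henselian. Therefore $(\bar c_i)$ lifts to a cycle $(c_i)\in\ms P(\mc O_L)$, for some finite extension $L$ of $\Qu$.

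Let $\delta\in G(\QQ)$ be attached to this cycle by \eqref{eq:delta}. By Proposition \ref{prop:ES}, the return maps on $\VV_\ell$ for $\ell\neq p$, and on $\mc E$, are the Frobenius automorphisms at $x$. By Lemma \ref{lem:cycle} and the paragraph following it, all of them are conjugate to $\delta^{-1}$. This proves (2) on $\ms S_v^\circ$.

Now let $x$ be any closed point of $\ms S_v$, and let $\ell\neq p$. Write $[\gamma_{p,x}]$ and $[\gamma_{\ell,x}]$ for the two Frobenius classes. Choose an isomorphism $\jmath\colon\Qb_p\to\Qb_\ell$. For every $\xi\in\Rep(G_{\Qb_p})$, Proposition \ref{prop:open} applies to $\mc E_v^{\log}(\xi)$ and $\VV_\ell(\jmath\xi)$. Characters separate semisimple classes, so $\jmath[\gamma_{p,x}]=[\gamma_{\ell,x}]$. This holds for every $\jmath$, so $[\gamma_{\ell,x}]$ is fixed by all automorphisms of $\Qb_\ell$. It is therefore rational, and equal to $[\gamma_{p,x}]$. This proves (2).

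For (3), the map $\pi_1(\ms S_k)\to\pi_1(\ms S_W)$ is surjective by the theory of tame specialization \cite[Appendix A]{LO}. So the image of $\rho_\ell^\ad|_{\ms S_v}$ contains that of $\Gamma$, and is Zariski dense. Let $J\subset G^\ad\times G^\ad$ be the Zariski closure over $\Qb_\ell$ of the image of $(\rho_\ell^\ad,\rho')$. By (2) and Chebotarev's theorem, the two coordinates of any element of $J$ have the same semisimple class. Hence the kernels $J_1$ and $J_2$ of the two projections are unipotent. Since $J/J_1=G^\ad$ is reductive, $J_2\subset J_1$, and so $J_2=1$. Then $\dim J\leq\dim G^\ad$, which forces $J_1=1$. Thus $J$ is the graph of an automorphism of $G^\ad$ that fixes every character. Such an automorphism is inner. \qed

\end{document}
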